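\documentclass[10pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cs}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\PU}{PU}

\begin{document}

\title{A short proof of the irreducibility theorem\\
for positive energy representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Neeb, an irreducible positive energy representation of a
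semidirect product $G \rtimes_\alpha \R$ is already irreducible under $G$.
This is usually deduced from the Borchers--Arveson Theorem. We prove it
directly from the spectral theorem for unitary one-parameter groups, by
tensoring with the translation group on $L^2(\R)$. The same device gives a
short proof of the Borchers--Arveson Theorem itself. We also give an
elementary proof of Neeb's criterion for the continuity of a projective
representation in terms of one cyclic ray. \\
{\em Keywords:} positive energy representation, spectral theorem,
Borchers--Arveson Theorem, projective unitary representation \\
{\em MSC2020:} 22A25, 22D10, 46L55
\end{abstract}

\section*{Introduction}

Let $\alpha \colon \R \to \Aut(G)$ describe a continuous action on a
topological group $G$, and put $G^\sharp := G \rtimes_\alpha \R$. A continuous
unitary representation of $G^\sharp$ has the form
$\pi^\sharp(g,t) = \pi(g)U_t$, where $U_t = e^{itH}$ for a selfadjoint
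operator $H$ and
\begin{equation} \label{eq:cov}
U_t \pi(g) U_t^* = \pi(\alpha_t(g))
\quad \mbox{ for } \quad g \in G,\ t \in \R.
\end{equation}
It has {\it positive energy} if $H \geq 0$. The first main result of Neeb's
paper \cite{Ne14} is the Irreducibility Theorem \cite[Thm.~1.5]{Ne14}: if
$\pi^\sharp$ is irreducible and has positive energy, then $\pi$ is
irreducible. The purpose of this note is to give a short, self-contained proof
of this theorem in full generality (Theorem~\ref{thm:irr}).

The proof in \cite{Ne14}, like the later one in \cite[\S 2.1]{NR21}, is a
reduction to the Borchers--Arveson Theorem (\cite{Bo66}, \cite{Arv74},
\cite[Thm.~3.2.46]{BR02}), and that theorem carries the difficulty. Its
standard proof uses Fourier analysis to define spectral subspaces of a von
Neumann algebra and to determine how their elements shift the energy. From
these subspaces it constructs a unitary group in the algebra. A comparison
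theorem for spectral subspaces then shows that this group induces the given
automorphisms. Shorter arguments, going back to Araki \cite{Ar64}, are
available if there is a cyclic ground state (cf.\ \cite[Lemma~4.13]{BGN20}),
but in the Irreducibility Theorem $H$ need not have any eigenvector.

The proof in Section~\ref{sec:1} needs only the spectral theorem. It uses no
theory of von Neumann algebras, no Arveson spectra, no smearing of operators
and no analytic continuation. Let $D$ generate the translations on $L^2(\R)$,
and let $B$ be a projection commuting with $\pi(G)$. On $L^2(\R,\cH)$,
multiplication by the function $t \mapsto U_t^* B U_t$ commutes with $\pi(G)$
and with $D + H$. If $\inf\Spec(H) = 0$, then the spectral subspace
``$D + H < \lambda$'' generates under $\pi(G)$ exactly the spectral subspace
``$D < \lambda$''. The multiplication operator therefore commutes with
translations, so that $U_t^* B U_t$ is constant and $B \in \{0,\1\}$.
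In Section~\ref{sec:2} we run this argument without assuming irreducibility
and obtain the Borchers--Arveson Theorem.

The ingredients have well-known sources. The multiplication operator is the
one used to define crossed products (\cite{Ta73}), and its commutation with
$D + H$ is the calculation behind Fell's absorption principle. The closest
earlier work known to us is that of Kishimoto \cite{Ki82} and Kusuda
\cite{Ku83}, which relates ground states to ideals of $C^*$-crossed products
by $\R$. Kusuda obtains an increasing family of ideals, of which our subspaces
$\cK_\lambda$ are a spatial analog, and the appendix of \cite{Ki82} recovers
innerness results for derivations from the case of uniformly continuous
actions. Subspaces generated by vectors of low energy are also familiar from
the theory of minimal implementing groups (cf.\ \cite[\S 4.2]{BGN20}). Our
contribution is the way these ingredients are combined, which we have not
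found in the literature. The theorems themselves are not new.

Section~\ref{sec:3} is independent of the first two. It treats the other
theme in the title of \cite{Ne14}, the continuity criterion for projective
representations \cite[Thm.~4.15]{Ne14}. The original proof uses midpoints,
geodesics and the tangent bundle of projective space. We replace this geometry
by one choice of phases, namely the normalization of a matrix coefficient that
goes back to Wigner \cite{Wi39} and Bargmann \cite{Ba54} and also appears in
\cite[Prop.~4.1(b)]{Ne14}.

\medskip
{\bf Notation:} $\cH$ is a non-zero complex Hilbert space, not necessarily
separable, with scalar product linear in the first argument. We write
$\cs{X}$ for the closed linear span of a set $X$ of vectors, $\bigvee$ for the
closed linear span of a family of subspaces, $\otimes$ for the Hilbert tensor
product, and $\cA'$ for the commutant of a subset $\cA \subseteq B(\cH)$.
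Unitary one-parameter groups are strongly continuous. For a selfadjoint
operator $A$ with spectral measure $P^A$, the range of
$P^A((-\infty,\lambda))$ is denoted $E(A<\lambda)$.

Besides Stone's Theorem, we use the following parts of the spectral theorem
(\cite[Chs.~4--6]{Sch12}). The third is needed only in Section~\ref{sec:2}.
\begin{description}
\item[\rm(S1)] A bounded hermitian operator commutes with all $e^{itA}$ if and
only if it preserves all the subspaces $E(A<\lambda)$.
\item[\rm(S2)] Two commuting groups $e^{itA_1}$, $e^{itA_2}$ have a joint
spectral measure $P$ on $\R^2$ with $P(X \times Y) = P^{A_1}(X)P^{A_2}(Y)$.
The spectral measure of the generator of $e^{itA_1}e^{\pm itA_2}$ is the image
of $P$ under $(x,y) \mapsto x \pm y$.
\item[\rm(S3)] If closed subspaces $(\cF_\mu)_{\mu \in \R}$ have zero
intersection and dense union and satisfy $\cF_\mu = \bigvee_{\nu<\mu}\cF_\nu$,
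then $\cF_\mu = E(A<\mu)$ for a selfadjoint operator $A$.
\end{description}

\tableofcontents

\section{Restricting irreducible positive energy representations}
\label{sec:1}

Throughout this section $U_t = e^{itH}$ is a unitary one-parameter group
on $\cH$.

\begin{defn}
Let $S_s = e^{isD}$ be the translation group on $L^2(\R)$, given by
$(S_sf)(t) = f(t+s)$. We regard $\cK := L^2(\R) \otimes \cH$ as the
$L^2$-completion of the space $C_c(\R,\cH)$ of continuous functions with
compact support. For a selfadjoint operator $A$ on $\cH$, we write
$D \dotplus A$ for the selfadjoint generator of the group
$S_s \otimes e^{isA}$. For a hermitian $B \in B(\cH)$, the formula
\[ (\widehat B f)(t) := U_t^* B U_t f(t), \qquad f \in C_c(\R,\cH), \]
defines a bounded hermitian operator $\widehat B$ on $\cK$ which preserves
$C_c(\R,\cH)$.
\end{defn}

The half plane $\{x + y < \lambda\}$ is the union of the quadrants
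$\{x < \lambda - \mu,\ y < \mu\}$, $\mu \in \R$, and the rational $\mu$
suffice to cover it. Hence (S2) gives
\begin{equation} \label{eq:sum}
E(D \dotplus A < \lambda)
= \bigvee_{\mu \in \R} E(D < \lambda-\mu) \otimes E(A<\mu).
\end{equation}

\begin{lem} \label{lem:key}
Let $\cA \subseteq B(\cH)$ be a subset with $U_t \cA U_t^* = \cA$ for all $t$,
and let $B \in \cA'$ be hermitian. Then $\widehat B$ commutes with all
$S_s \otimes U_s$ and preserves the subspaces
\[ \cK_\lambda := \bigvee_{\mu \in \R}
E(D<\lambda-\mu) \otimes \cs{\cA\, E(H<\mu)}, \qquad \lambda \in \R. \]
\end{lem}

\begin{proof}
For $f \in C_c(\R,\cH)$, both $(S_s \otimes U_s)\widehat B f$ and
$\widehat B (S_s \otimes U_s) f$ are the function
$t \mapsto U_t^* B U_{t+s} f(t+s)$. So $\widehat B$ commutes with
$S_s \otimes U_s$, and by (S1) it preserves $E(D \dotplus H<\lambda)$. It also
commutes with $\1 \otimes \cA$, because $U_t^* B U_t \in \cA'$ for every $t$.
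Therefore it preserves $\cs{(\1 \otimes \cA) E(D \dotplus H < \lambda)}$,
which equals $\cK_\lambda$ by~\eqref{eq:sum}.
\end{proof}

\begin{thm}[Irreducibility Theorem] \label{thm:irr}
Let $\pi^\sharp(g,t) = \pi(g)U_t$ be an irreducible positive energy
representation of $G \rtimes_\alpha \R$ on $\cH$. Then $\pi$ is an irreducible
representation of~$G$.
\end{thm}

\begin{proof}
Subtracting a constant from $H$ affects neither \eqref{eq:cov} nor the
invariant subspaces, so we may assume that $\inf \Spec(H) = 0$. For
$\mu \leq 0$ we then have $E(H<\mu) = \{0\}$. For $\mu > 0$, the space
$E(H<\mu)$ is non-zero and $U$-invariant. By \eqref{eq:cov},
$\cs{\pi(G)E(H<\mu)}$ is then a non-zero closed $\pi^\sharp$-invariant
subspace, hence equal to $\cH$. For $\cA = \pi(G)$, the subspaces in
Lemma~\ref{lem:key} are therefore
\[ \cK_\lambda = \bigvee_{\mu>0} E(D<\lambda-\mu) \otimes \cH
= E(D<\lambda) \otimes \cH. \]
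These are the spectral subspaces of the generator of $S_s \otimes \1$.

Let $B \in \pi(G)'$ be the orthogonal projection onto a closed
$\pi(G)$-invariant subspace. By Lemma~\ref{lem:key} and (S1),
\[ (S_s \otimes \1)\widehat B f = \widehat B (S_s \otimes \1) f
\quad \mbox{ for } \quad s \in \R,\ f \in C_c(\R,\cH). \]
Both sides are continuous functions, and their values at $0$ are
$U_s^* B U_s f(s)$ and $Bf(s)$. Since $f(s) \in \cH$ is arbitrary, $B$
commutes with every $U_s$. The irreducibility of $\pi^\sharp$ now gives
$B \in \{0,\1\}$.
\end{proof}

\begin{rem}
The proof makes no use of the topology of $G$. The positive energy condition
enters only through the finiteness of $\inf\Spec(H)$, and this number is not
required to be an eigenvalue.
\end{rem}

\section{The Borchers--Arveson Theorem}
\label{sec:2}

In the preceding proof, the subspaces $\cs{\cA\,E(H<\mu)}$ jump from $\{0\}$
to $\cH$ at the bottom of the spectrum. For a general von Neumann algebra they
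are the spectral subspaces of an operator $Z$, which takes over the role of
the constant $\inf\Spec(H)$.

\begin{thm}[Borchers--Arveson Theorem] \label{thm:ba}
Let $\cM = \cM'' \subseteq B(\cH)$ be a von Neumann algebra, and let
$U_t = e^{itH}$ satisfy $H \geq 0$ and $U_t \cM U_t^* = \cM$ for all $t$. Then
$\cM$ contains a unitary one-parameter group $(V_t)_{t \in \R}$ with
non-negative generator such that
\[ V_t M V_t^* = U_t M U_t^*
\quad \mbox{ for } \quad M \in \cM,\ t \in \R. \]
\end{thm}

\begin{proof}
(a) Put $\cF_\mu := \cs{\cM\, E(H<\mu)}$. These subspaces vanish for
$\mu \leq 0$ and have dense union, and they inherit the relation
$\cF_\mu = \bigvee_{\nu<\mu} \cF_\nu$ from the spaces $E(H<\mu)$. By (S3),
$\cF_\mu = E(Z<\mu)$ for a selfadjoint operator $Z$. Each $\cF_\mu$ is
invariant under the $*$-closed sets $\cM$ and $U_\R$, so $W_t := e^{itZ}$
commutes with both. Hence $V_t := U_t W_t^*$ is a unitary one-parameter group
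with $V_t M V_t^* = U_t M U_t^*$ for $M \in \cM$.

(b) Let $P$ be the joint spectral measure of $(H,Z)$. The inclusion
$E(H<\mu) \subseteq E(Z<\mu)$ means that $P(\{x < \mu \leq y\}) = 0$. Taking
the union over rational $\mu$, we get $P(\{x<y\}) = 0$. By (S2), the generator
of $V$ is non-negative.

(c) Let $B \in \cM'$ be hermitian. We apply Lemma~\ref{lem:key} to
$\cA = \cM$. By \eqref{eq:sum}, we have
$\cK_\lambda = E(D \dotplus Z<\lambda)$, so (S1) shows that $\widehat B$
commutes with $S_s \otimes W_s$. It therefore commutes with
\[ (S_s \otimes U_s)(S_s \otimes W_s)^* = \1 \otimes V_s. \]
Applying this to $f \in C_c(\R,\cH)$ and evaluating at $0$, we obtain
$BV_s = V_sB$. As $\cM'$ is spanned by its hermitian elements,
$V_s \in \cM'' = \cM$.
\end{proof}

\section{Continuity of projective representations}
\label{sec:3}

In this section $\bP(\cH)$ is the quotient of the unit sphere of $\cH$ by
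$\T$, and $[v]$ is the class of a unit vector $v$. The group
$\PU(\cH) = \UU(\cH)/\T\1$ carries the quotient of the strong operator
topology. We fix a topological group $G$ and a homomorphism
$\rho \colon G \to \PU(\cH)$.

\begin{defn}
A ray $[v]$ is {\it continuous} if the map $G \to \bP(\cH)$,
$g \mapsto \rho(g)[v]$, is continuous. It is {\it cyclic} if the vectors
representing the rays $\rho(g)[v]$, $g \in G$, span a dense subspace of $\cH$.
\end{defn}

\begin{thm}[Continuity criterion] \label{thm:cont}
If $G$ is connected and $\rho$ has a continuous cyclic ray $[v]$, then $\rho$
is continuous.
\end{thm}

\begin{proof}
For each $g \in G$, choose a unitary lift $R_g$ of $\rho(g)$ with
$\langle R_g v, v\rangle \geq 0$. All limits below are taken as $g \to \1$.
Since the $R_g$ are isometries,
\[ \cF := \{ x \in \cH \colon R_g x \to x \} \]
is a closed linear subspace.

Let $[w]$ be any continuous ray and $c(g) := \langle R_g w, w\rangle$. Then
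$|c(g)| \to 1$, so that
\[ \|R_g w - c(g) w\|^2 = 1 - |c(g)|^2 \to 0. \]
For $w = v$ we have $c(g) = |c(g)| \to 1$, and thus $v \in \cF$. For general
$w$ and $x \in \cF$, we obtain
\[ \langle w,x\rangle = \langle R_g w, R_g x\rangle
= c(g)\langle w,x\rangle + o(1). \]
Unless $w \perp \cF$, this forces $c(g) \to 1$ and hence $w \in \cF$. So every
continuous ray lies in $\cF$ or in $\cF^\perp$.

Each ray $\rho(h)[v]$, $h \in G$, is continuous, with orbit map
$g \mapsto \rho(gh)[v]$. If $Q$ is the orthogonal projection onto $\cF$, the
function $h \mapsto \|Q R_h v\|$ therefore takes values in $\{0,1\}$. It is
continuous because $[x] \mapsto \|Qx\|$ is continuous on $\bP(\cH)$, and its
value at the identity is $1$. As $G$ is connected, $R_h v \in \cF$ for all
$h$, and cyclicity gives $\cF = \cH$. Thus $R_g \to \1$ strongly. The
homomorphism $\rho$ is therefore continuous at the identity, and hence
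everywhere.
\end{proof}

\end{document}
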